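# The sharp error in the averaging principle for fast diffusion across membranes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bobrowski, Kaźmierczak and Kunze proved that diffusion of speed $\kappa$ in $N$ compartments separated by semi-permeable membranes converges strongly to an $N$-state Markov chain as $\kappa\to\infty$. Under the same hypotheses we prove convergence in operator norm, and uniform convergence of heat kernels. After an explicit initial layer is removed, the error is $O(N^{3/2}/\kappa)$ on the whole time axis. The constant does not depend on the spectral gap or the stationary law of the chain. For $d\ge2$ we show that the worst-case error in total variation is exactly of order $\min(1,N^{3/2}/\kappa)$.

## 1. Setting and results

### 1.1 The model

We use the setting of [1]. The compartments $\Omega_1,\dots,\Omega_N\subset\mathbb R^d$ are disjoint, bounded, connected Lipschitz domains. Put $\Gamma_{kl}=\partial\Omega_k\cap\partial\Omega_l$ for $l\ne k$, and $\Gamma_{kk}=\emptyset$. Let $\Gamma_{k0}$ be the part of $\partial\Omega_k$ on the outer boundary. Writing $u_k=u|_{\Omega_k}$ and $u_0=0$, the problem is
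$$
\partial_tu=\kappa\operatorname{div}(A\nabla u)-cu\ \text{ in }\Omega_k,\qquad
\kappa A\nabla u_k\cdot \mathbf n=-\tau_k(u_k-b_{kl}u_l)\ \text{ on }\Gamma_{kl}. \tag{1}
$$
All coefficients are real, bounded and measurable. The matrix $A$ is symmetric and uniformly elliptic, $c,\tau_k\ge0$, $0\le b_{kl}\le1$, and $b_{k0}=0$.

Let $X$ be the disjoint union of the sets $X_k=\overline{\Omega}_k$. Let $\beta_k$ be Lebesgue measure on $\Omega_k$ plus surface measure $\mathcal H^{d-1}$ on $\partial\Omega_k$. Define measures on $X_k$ by
$$
\mu_{kl}=b_{kl}\tau_k\mathcal H^{d-1}|_{\Gamma_{kl}}\ \ (l\ge1),\qquad
\mu_{k0}=c\,dx+\sum_{l\ge0}(1-b_{kl})\tau_k\mathcal H^{d-1}|_{\Gamma_{kl}},\qquad
\mu_k=\sum_{l\ge0}\mu_{kl}.
$$
We write $|\mu|$ for total mass. The solution semigroup $T(t)$ of (1) is the one associated with the closed sectorial form
$$
\kappa\sum_k\int_{\Omega_k}A\nabla u\cdot\nabla\bar v\,dx+\sum_{k}\sum_{l\ge0}\int(u_k-u_l)\bar v_k\,d\mu_{kl},\qquad u,v\in\bigoplus_kH^1(\Omega_k).
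$$
Let $P$ denote averaging over each compartment. The limit is
$$
S(t)=e^{tQ}P,\qquad (Qz)_k=|\Omega_k|^{-1}\sum_{l\ge0}|\mu_{kl}|(z_l-z_k),\qquad z_0=0 .
$$
Our $Q$ is the matrix called $Q-C$ in [1].

### 1.2 Previous results

* Bobrowski, Kaźmierczak and Kunze [1] proved $T(t)f\to S(t)f$ for fixed $t>0$ and $f$. Convergence is in $L^p$ for $p<\infty$ and weak$^*$ for $p=\infty$, and likewise for the adjoints. No rate is given. Bobrowski and Kunze [2] extended this type of convergence to semilinear equations.
* On metric graphs, strong convergence is due to Bobrowski [3] and Gregosiewicz [4]. Freidlin and Koralov [5] prove limit theorems for a related membrane model.
* The best quantitative result I know is one-dimensional. Banasiak, Falkiewicz and Namayanja [6] obtain an error $C_{t_0}\kappa^{-1}\|f\|_{W^{2,1}}$ on a bounded interval $[0,t_0]$, for a fixed system of intervals with general interface matrices.

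Even for finite Markov chains, the usual perturbation bounds that are uniform in time depend on a rate of ergodicity; see [7]. O'Cinneide's entrywise bound [8] is free of such a rate and linear in the number of states, but it concerns stationary laws.

### 1.3 New results

Let $H(t)$ be the Neumann semigroup of $\operatorname{div}(A\nabla)$ on the separate compartments. Its kernels $h_k(t,x,y)$ are symmetric, stochastic and continuous on $(0,\infty)\times X_k^2$. They satisfy Gaussian upper bounds and have a spectral gap [9, 10]. We can therefore fix $\Lambda\ge1$ such that, for all $k$,
$$
\begin{gathered}
|\Omega_k|\ge\Lambda^{-1},\qquad |\beta_k|\le\Lambda,\qquad \beta_k(B(a,r))\le\Lambda r^{d-1}\quad(a\in\mathbb R^d,\ r>0),\\
h_k\le\Lambda t^{-d/2}e^{-|x-y|^2/(\Lambda t)}\quad(t\le1),\qquad
\big|h_k-|\Omega_k|^{-1}\big|\le\Lambda e^{-t/\Lambda}\quad(t\ge1).
\end{gathered}\tag{2}
$$
These conditions concern one compartment at a time. **Throughout, $C$ denotes constants depending only on $d$ and $\Lambda$.**

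Choose $K$ such that $\mu_{kl}\le K|\mu_{kl}|\beta_k$ for all $k,l$. A finite $K$ always exists. It measures only the shape of the permeability profiles: multiplying each $\mu_{kl}$ by its own constant does not change it. The small parameter is
$$
\varepsilon=\kappa^{-1}K\max_k|\mu_k|,\qquad\text{so that}\qquad \mu_k\le\kappa\varepsilon\beta_k .
$$

**Theorem 1.** Let $R(t)=T(t)-S(t)-H(\kappa t)(I-P)$. Then

(a) $\displaystyle\sup_{t\ge0}\|R(t)\|_{L^\infty\to L^\infty}\le CN^{3/2}\varepsilon$;

(b) $\displaystyle\sup_{t\ge1/\kappa}\|R(t)\|_{L^1\to L^\infty}\le CN^{3/2}\varepsilon$, provided $\varepsilon\le\varepsilon_0(d,\Lambda)$.

In particular, for every system considered in [1] and all large $\kappa$,
$$
\|T(t)-S(t)\|_{L^1\to L^\infty}\le C\big(N^{3/2}\varepsilon+e^{-\kappa t/\Lambda}\big)\qquad\text{for all }t\ge1/\kappa ,
$$
with $\varepsilon=\mathrm{const}/\kappa$. The same holds for the adjoints, since this norm is the supremum of the kernel. So both convergence theorems of [1] hold in operator norm on every $L^p$, $1\le p\le\infty$, at rate $1/\kappa$, uniformly on $[t_0,\infty)$ for each $t_0>0$.

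No irreducibility or reversibility is assumed, and the jump rates may have arbitrarily different sizes. One estimate therefore covers all metastable time scales. The $L^\infty\to L^\infty$ norm measures total variation distance, uniformly in the starting point.

**Theorem 2 (sharpness).** Let $d\ge2$. There is an absolute constant $c_*>0$ with the following property. For all sufficiently large $N$ and $\kappa$, with no relation between them, there is a system of $N$ unit lattice cubes for which
$$
\sup_{t\ge1}\|(T(t)-S(t))P\|_{L^\infty\to L^\infty}\ge c_*\min(1,N^{3/2}/\kappa).
$$
It has $A=I$, no killing, and permeabilities in $[0,1]$ that are constant on each face.

For all such systems $\Lambda$ depends only on $d$, $K=1$, and $\varepsilon\le2d/\kappa$. Hence **on this class the averaging principle holds uniformly in $t\ge1$ and in the permeabilities if and only if $N=o(\kappa^{2/3})$.** I do not claim that the exponent $3/2$ is optimal for $d=1$ or in part (b).

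Section 7 adds an elementary finite-time result for nonlinear transmission conditions, a question raised in [1].

**Method.** We lump the compartments one at a time, as in Lindeberg's replacement method. An excursion decomposition and a Plancherel estimate show that one replacement costs $O(\varepsilon\sqrt M)$, once time is smoothed on the scale $t/M$. The semigroup law then lets us remove the smoothing when $M\asymp N$. That step uses the following result, conjectured by O'Cinneide [11] and proved by Yao [12]; see also [13].

**Steepest increase theorem.** If $p$ is the density of the absorption time of a continuous-time Markov chain with $n$ transient states, then $p(t)/t^{n-1}$ is nonincreasing on $(0,\infty)$.

## 2. Preliminaries

Unlabelled norms are supremum norms on bounded Borel functions on $X$, or the corresponding operator norms.

### 2.1 Kernel bounds

Put $\gamma_t(x)=(\pi\Lambda t)^{-d/2}e^{-|x|^2/(\Lambda t)}$ and $\tilde h_k=h_k-|\Omega_k|^{-1}$. By (2),
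$$
\int\gamma_t(y-a)\beta_k(dy)\le Ct^{-1/2},\qquad
\int_0^\infty\sup_x\int|\tilde h_k(\kappa t,x,y)|\beta_k(dy)\,dt\le\frac C\kappa. \tag{3}
$$
Completing the square gives $\gamma_{t-s}(x-y)\gamma_s(y-x')=\gamma_t(x-x')\gamma_{s(t-s)/t}(y-a)$, with $a$ independent of $y$. Hence
$$
\int_0^t\!\!\int\gamma_{t-s}(x-y)\gamma_s(y-x')\beta_k(dy)\,ds\le C\sqrt t\,\gamma_t(x-x'). \tag{4}
$$

For bounded $f$, consider the Volterra system
$$
u_k(t,x)=\int h_k(\kappa t,x,y)f(y)\,dy+\sum_{l\ge0}\int_0^t\!\!\int h_k(\kappa(t-s),x,y)(u_l-u_k)(s,y)\,\mu_{kl}(dy)\,ds. \tag{5}
$$
By (3) the singularity in time is integrable. Picard iteration therefore gives a unique solution that is bounded on bounded time intervals. It is continuous for $t>0$.

To **lump** compartment $k$ means to replace $h_k$ in (5) by the constant $|\Omega_k|^{-1}$. A **hybrid** is a system in which some set of compartments, possibly empty, is lumped. If all are lumped, the solution is $S(t)f$.

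### 2.2 The particle representation

Let $r_k(t,x,y)$ be the Robin heat kernel of the form $\kappa\int_{\Omega_k}A\nabla u\cdot\nabla\bar v+\int u\bar v\,d\mu_k$. It is nonnegative, symmetric and continuous up to the boundary [10]. It satisfies Duhamel's formula
$$
r_k(t,x,y)=h_k(\kappa t,x,y)-\int_0^t\!\!\int h_k(\kappa(t-s),x,y')r_k(s,y',y)\,\mu_k(dy')\,ds. \tag{6}
$$
In a lumped compartment we take $r_k=|\Omega_k|^{-1}e^{-t|\mu_k|/|\Omega_k|}$, and (6) still holds. By (6) and uniqueness, (5) is equivalent to
$$
u_k(t,x)=\int r_k(t,x,y)f(y)\,dy+\sum_{l\ge0}\int_0^t\!\!\int r_k(s,x,y)u_l(t-s,y)\,\mu_{kl}(dy)\,ds. \tag{7}
$$
Taking $f$ and all $u_l$, including $u_0$, equal to $1$ in this equivalence gives
$$
\int r_k(t,x,y)\,dy+\int_0^t\!\!\int r_k(s,x,y)\mu_k(dy)\,ds=1. \tag{8}
$$

Thus each hybrid defines a Markov renewal process. A particle entering $X_k$ at $x$ leaves after time $s$, at the point $y$, for compartment $l$, with law $r_k(s,x,y)\,ds\,\mu_{kl}(dy)$. The value $l=0$ means death. Since $r_k(s,\cdot,\cdot)\le h_k(\kappa s,\cdot,\cdot)$, very short sojourns have uniformly small probability, so there is no explosion.

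Iterating (7) and using (8) gives $|u|\le\|f\|$. If $f=Pf$, then $u(t,x)$ is the expected value of $f$ in the compartment occupied at time $t$.

Now fix $k$, let $\|f\|\le1$, and start at $x\notin X_k$. Let $\zeta\in(0,\infty]$ and $Y$ be the time and place of the first entrance to $X_k$. We set $\zeta=\infty$ if there is none, including after death. Stopping the iteration at this entrance gives
$$
u(t,x)=z(t,x)+\mathbb E_x[u_k(t-\zeta,Y);\ \zeta\le t],\qquad |z(t,x)|\le\mathbb P_x(\zeta>t). \tag{9}
$$
Here $z$ collects the terms containing $f$ that precede the entrance. **Neither $z$ nor the law of $(\zeta,Y)$ depends on whether $k$ is lumped.**

When nothing is lumped, $u(t)=T(t)f$. Indeed, for large $\lambda$ the Laplace transform $U$ of (5) is continuous. Each $U_k$ is the Neumann resolvent applied to $f\,dx+\sum_l(U_l-U_k)\mu_{kl}$, which is a bounded functional on $H^1(\Omega_k)$. So $U$ solves the variational resolvent equation of the form in §1.1, and uniqueness of Laplace transforms applies.

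Put $D(t)=T(t)-H(\kappa t)$. From (3), (5) and $\mu_k\le\kappa\varepsilon\beta_k$ we obtain
$$
\|D(t)\|\le C\varepsilon\sqrt{\kappa t}\quad(\kappa t\le1),\qquad \|(I-P)T(t)P\|\le C\varepsilon\quad(t\ge0). \tag{10}
$$

### 2.3 Time regularity of the limit

**Lemma 3.** $\|S'(t)\|\le2N/t$ for all $t>0$.

*Proof.* Add the absorbing state $0$ to obtain a conservative chain on $N+1$ states, with transition probabilities $p_{ij}(t)$. Fix $i,j$. Add $\delta>0$ to every jump rate, and kill the chain at rate $\delta$ in state $j$ only. Starting from $i$, the killing time has density $\delta p^\delta_{ij}(t)$. By the steepest increase theorem, $t^{-N}p_{ij}^\delta(t)$ is nonincreasing.

Letting $\delta\to0$ gives $tp'_{ij}\le Np_{ij}$. Since $\sum_jp'_{ij}=0$, we get $\sum_j|p'_{ij}|=2\sum_j(p'_{ij})^+\le2N/t$. ∎

## 3. Returning particles do not concentrate

Fix a hybrid and an index $k$. An *exit* from $X_k$ is a pair $\xi=(l,y)$. Let $\mu$ be the measure on exits with components $\mu_{kl}$. We regard $\xi$ as the point $y$ of $X_l$. For $l=0$ we put $\zeta=\infty$ and $z=0$.

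**Lemma 4.** If $\varepsilon$ is sufficiently small in terms of $d$ and $\Lambda$, then
$$
\int\mathbb P_\xi(Y\in\cdot\,,\ \zeta<\infty)\,\mu(d\xi)\le2\kappa\varepsilon\beta_k .
$$

*Proof.* Call a finite measure $\iota$ on $X_l$ *regular* if $\iota\le2K|\iota|\beta_l$. A countable sum of regular measures with finite total mass is regular. Since $\beta_l=\beta_j$ on $\Gamma_{lj}$, crossing a membrane preserves regularity. We claim that a regular entrance measure $\iota$ on $X_l$ produces regular exit measures.

We may assume $\mu_l\ne0$. The exit measures are $\rho\mu_{lj}$, where $\rho=\lim_{t\to\infty}\rho_t$ and
$$
\rho_t(y)=\int_0^t\!\!\int r_l(s,x,y)\,\iota(dx)\,ds .
$$
The function $\rho$ is bounded: use (3) for small $s$, and positivity of the first Robin eigenvalue for large $s$. By (8), $|\iota|=\int\rho\,d\mu_l\le|\mu_l|\,\|\rho\|$. By (6) and symmetry,
$$
\rho_t(y)=\int_0^t\!\!\int h_l(\kappa(t-s),y,x)\,(\iota-\rho_s\mu_l)(dx)\,ds .
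$$
Subtract the mean over $\Omega_l$, apply (3), and let $t\to\infty$. This gives
$$
\|\rho-P\rho\|\le C\kappa^{-1}\big(2K|\iota|+K|\mu_l|\,\|\rho\|\big)\le C\varepsilon\|\rho\|.
$$
If $C\varepsilon\le1/4$, then $\inf\rho\ge\|\rho\|/2$. Hence $\rho\mu_{lj}\le\|\rho\|K|\mu_{lj}|\beta_l\le2K|\rho\mu_{lj}|\beta_l$, which proves the claim.

The initial measures $\mu_{kl}$ are regular. By induction, so is the measure of first returns to $X_k$ after any given number of sojourns. The sum of these measures is regular and has mass at most $|\mu_k|$. ∎

## 4. Lumping one compartment

Fix a real Schwartz function $\psi$ with $\int\psi=1$ and Fourier transform supported in $[-1,1]$. Put $\psi_a(t)=a\psi(at)$. Functions of $t\ge0$ are extended by zero to $t<0$, and we write $F_\sigma(t)=e^{-\sigma t}F(t)$.

**Proposition 5.** There is $c_0=c_0(d,\Lambda)>0$ with the following property. Let $M\ge1$, $\varepsilon\sqrt M\le c_0$ and $\sigma>0$. Let $f=Pf$ be real with $\|f\|\le1$. Let $u$ and $w$ be the solutions for two hybrids that differ only in that compartment $k$ is lumped for $w$. Then
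$$
\big|\psi_{M\sigma}*(u-w)_\sigma(t,x)\big|\le C\varepsilon\sqrt M\qquad(t\in\mathbb R,\ x\in X).
$$

*Proof.* Put $m=|\Omega_k|$. On $X_k$ write $w_k=g(t)$ and $u_k=\bar u(t)+v(t,x)$, where $\bar u$ is the mean. For an exit $\xi=(l,y)$ put $j(t,\xi)=(u_l-u_k)(t,y)$. By (5),
$$
m\bar u'=\int j\,d\mu,\qquad v(t,x)=\int_0^t\!\!\int\tilde h_k(\kappa(t-s),x,y)\,j(s,\xi)\,\mu(d\xi)\,ds. \tag{11}
$$
Since $|j|\le2$, (3) gives $|v|\le C\varepsilon$.

Let $U,G,V,J,Z$ be the Laplace transforms of $\bar u,g,v,j,z$ at $\lambda=\sigma+i\omega$. Write $\|\cdot\|_1$ for the norm of $L^1(\mu)$. Our main task is to prove
$$
\int_{|\omega|\le M\sigma}|U-G|\,d\omega\le C\varepsilon\sqrt M. \tag{12}
$$

**Step 1: renewal equations.** Let $\nu=\int\mathbb P_\xi(\zeta\in\cdot)\,\mu(d\xi)$, a finite measure on $(0,\infty]$. With $e^{-\lambda\infty}=0$, define
$$
\Phi(\lambda)=m\lambda+\int(1-e^{-\lambda\zeta})\,d\nu,\qquad \Psi(\lambda)=\int|1-e^{-\lambda\zeta}|\,d\nu .
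$$
For $\xi=(l,y)$ put
$$
\theta(\xi)=1-\mathbb E_\xi e^{-\lambda\zeta},\qquad B(\xi)=\mathbb E_\xi[e^{-\lambda\zeta}V(Y)]-V(y).
$$
Then $\|\theta\|_1\le\Psi$, and (9) gives $J=Z-U\theta+B$. The first equation in (11), and its analogue for $w$, become
$$
\Phi U=mf_k+\int(Z+B)\,d\mu,\qquad \Phi G=mf_k+\int Z\,d\mu. \tag{13}
$$
It follows that
$$
|U-G|\le\frac{\|B\|_1}{|\Phi|},\qquad \|J\|_1\le\|Z\|_1+\Psi|G|+\Big(1+\frac{\Psi}{|\Phi|}\Big)\|B\|_1. \tag{14}
$$
By (11), (3) and the symmetry of $\tilde h_k$, we have $\int|V|\,d\beta_k\le C\kappa^{-1}\|J\|_1$. Lemma 4 now yields
$$
\|B\|_1\le3\kappa\varepsilon\int|V|\,d\beta_k\le C\varepsilon\|J\|_1. \tag{15}
$$

**Step 2: cancellation in $\Phi$.** Put $\sigma_1=2M\sigma$, $\varphi=\Phi(\sigma)$ and $\varphi_1=\Phi(\sigma_1)$. We have $\operatorname{Re}\Phi\ge\varphi$ on the half-plane $\operatorname{Re}\lambda\ge\sigma$. By concavity, $\varphi_1\le2M\varphi$. We claim that for $|\omega|\le M\sigma$,
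$$
\Psi\le2|\Phi|+5\sqrt{\varphi_1\operatorname{Re}\Phi}\le C\sqrt M\,|\Phi|. \tag{16}
$$

Split $\Psi=\Psi_{\rm short}+\Psi_{\rm long}$ at $\zeta=1/\sigma_1$. We have $\nu(\zeta>1/\sigma_1)\le2\varphi_1$, and $|1-a|^2\le2\operatorname{Re}(1-a)$ whenever $|a|\le1$. Cauchy–Schwarz gives $\Psi_{\rm long}\le2\sqrt{\varphi_1\operatorname{Re}\Phi}$.

For $\zeta\le1/\sigma_1$, the numbers $1-e^{-\lambda\zeta}$ lie in the same closed quadrant as $m\lambda$. Therefore
$$
\Psi_{\rm short}\le\sqrt2\,\Big|m\lambda+\int_{\zeta\le1/\sigma_1}(1-e^{-\lambda\zeta})\,d\nu\Big|\le\sqrt2\,(|\Phi|+\Psi_{\rm long}).
$$
This proves (16).

If $c_0$ is small, (15) and (16) let us absorb the last term of (14). Thus $|U-G|\le C\varepsilon(\|Z\|_1+\Psi|G|)/|\Phi|$. By (13), $|\Phi G|\le m+\|Z\|_1$. Using the first inequality of (16), we obtain
$$
|U-G|\le\frac{C\varepsilon}{|\Phi|}\Big(m+\|Z\|_1+\sqrt{\varphi_1\operatorname{Re}\Phi}\,|G|\Big). \tag{17}
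$$

**Step 3: four $L^2$ bounds.** Let $\|\cdot\|_*$ be the norm of $L^2([-M\sigma,M\sigma],d\omega)$.

*(i) $\|1/\Phi\|_*^2\le4\pi M\sigma/(\varphi\varphi_1)$.*

The function $\operatorname{Re}(1/\Phi)$ is positive, bounded and harmonic on $\operatorname{Re}\lambda\ge\sigma$. Apply Poisson's formula at the point $\sigma_1$, with $a=\sigma_1-\sigma\in[M\sigma,2M\sigma]$:
$$
\frac1{\varphi_1}=\frac1\pi\int_{\mathbb R}\frac{a}{a^2+\omega^2}\operatorname{Re}\frac1\Phi\,d\omega\ge\frac1{4\pi M\sigma}\int_{|\omega|\le M\sigma}\frac{\varphi}{|\Phi|^2}\,d\omega .
$$

*(ii) $\|m\|_*^2\le\varphi\varphi_1/\sigma$.*

Indeed, $\|m\|_*^2=m^2\sigma_1$, while $m\sigma\le\varphi$ and $m\sigma_1\le\varphi_1$.

*(iii) $\big\|\,\|Z\|_1\big\|_*^2\le8\pi\varphi\varphi_1/\sigma$.*

By (9), $z(t,\xi)=\mathbb P_\xi(\zeta>t)\chi(t,\xi)$ with $|\chi|\le1$. Hence $Z(\xi)=\mathbb E_\xi\int_0^\zeta e^{-\lambda t}\chi(t,\xi)\,dt$. For fixed $\xi$ and $\zeta$, Plancherel's theorem and the trivial bound give
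$$
\Big\|\int_0^\zeta e^{-\lambda t}\chi\,dt\Big\|_*^2\le\min\Big(2\pi\zeta,\ \frac{2\pi}\sigma,\ \sigma_1\zeta^2\Big)\le\frac{2\pi}\sigma\min(1,\sigma\zeta)\min(1,\sigma_1\zeta).
$$
By Minkowski's inequality and then Cauchy–Schwarz,
$$
\big\|\,\|Z\|_1\big\|_*^2\le\frac{2\pi}\sigma\int\min(1,\sigma\zeta)\,d\nu\int\min(1,\sigma_1\zeta)\,d\nu .
$$
Now use $\min(1,s)\le2(1-e^{-s})$.

*(iv) $\int_{\mathbb R}\operatorname{Re}\Phi\,|G|^2\,d\omega\le2\pi\varphi/\sigma$.*

The function $g$ is Lipschitz on $[0,\infty)$, with $|g|\le1$ and $g(0)=f_k$. For almost every $t>0$,
$$
mg'(t)+\int\big(g(t)-g(t-\zeta)\big)\,d\nu=\int z(t,\xi)\,\mu(d\xi).
$$
Multiply by $e^{-2\sigma t}g(t)$ and integrate over $t>0$. Integration by parts and Plancherel's theorem give
$$
\begin{aligned}
\frac1{2\pi}\int_{\mathbb R}\operatorname{Re}\Phi\,|G|^2\,d\omega
&=\frac{mf_k^2}2+\int_0^\infty e^{-2\sigma t}g(t)\int z(t,\xi)\,\mu(d\xi)\,dt\\
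&\le m+\int_0^\infty e^{-\sigma t}\nu(\zeta>t)\,dt=\frac\varphi\sigma .
\end{aligned}
$$

**Step 4: conclusion.** Apply Cauchy–Schwarz to (17) and use (i)–(iv):
$$
\int_{|\omega|\le M\sigma}|U-G|\,d\omega\le C\varepsilon\Big(\frac{M\sigma}{\varphi\varphi_1}\Big)^{1/2}\Big(\frac{\varphi\varphi_1}\sigma\Big)^{1/2}=C\varepsilon\sqrt M .
$$
This is (12). Fourier inversion gives $|\psi_{M\sigma}*(\bar u-g)_\sigma|\le C\varepsilon\sqrt M$. Together with $|v|\le C\varepsilon$, this proves the proposition for $x\in X_k$.

For $x\notin X_k$, (9) gives
$$
(u-w)_\sigma(t,x)=\mathbb E_x\big[e^{-\sigma\zeta}(u-w)_\sigma(t-\zeta,Y)\big].
$$
Convolving with $\psi_{M\sigma}$ yields the same bound. ∎

## 5. Proof of Theorem 1

Since $\|R(t)\|\le4$, in part (a) we may assume that $N^{3/2}\varepsilon$ is small in terms of $d$ and $\Lambda$.

**Step 1: the smoothed error.** Put $E(t)=T(t)P-S(t)$. By (10) and the semigroup law, $E$ is norm continuous. Also $E(0)=0$ and $\|E\|\le2$. Lumping the compartments one after another, Proposition 5 gives
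$$
\sup_t\|\psi_{M\sigma}*E_\sigma(t)\|\le CN\sqrt M\,\varepsilon\qquad(\sigma>0,\ M\ge1,\ \varepsilon\sqrt M\le c_0). \tag{18}
$$

**Step 2: removing the smoothing.** For $\sigma_0>0$ put $\eta=\eta(\sigma_0)=\sup_te^{-\sigma_0t}\|E(t)\|$. Fix $t>0$, and let $\sigma=\sigma_0+1/t$ and $F=E_\sigma$. Then $\|F\|\le\eta$ everywhere.

For $0<s<r$, the semigroup law gives
$$
E(r)=E(r-s)S(s)+S(r-s)E(s)+E(r-s)E(s)+T(r-s)(I-P)E(s).
$$
By (10), the last term has norm at most $C\varepsilon$. Multiply by $e^{-\sigma r}$, average over $s\in[r/3,2r/3]$, and substitute $s\mapsto r-s$ in the first term. We get $\|F(r)-F^\flat(r)\|\le\eta^2+C\varepsilon$, where
$$
F^\flat(r)=\frac3r\int_{r/3}^{2r/3}\big[F(s)S_\sigma(r-s)+S_\sigma(r-s)F(s)\big]\,ds .
$$
By Lemma 3, $\|S_\sigma'(s)\|\le(2N+1)/s$. Differentiating $F^\flat$ does not differentiate $F$, so $\|(F^\flat)'(r)\|\le CN\eta/r$. Hence
$$
\|F(t-s)-F(t)\|\le CN\eta\,|s|/t+2\eta^2+C\varepsilon
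$$
for $|s|\le t/2$. For $|s|>t/2$ the same bound follows from $\|F\|\le\eta$.

Integrate this bound against $|\psi_{M\sigma}(s)|$, and use (18) and $\sigma t\ge1$:
$$
\|F(t)\|\le C\big(N\sqrt M\,\varepsilon+N\eta/M+\eta^2\big).
$$
Since $e^{-\sigma_0t}\|E(t)\|=e\,\|F(t)\|$, taking the supremum over $t$ gives
$$
\eta\le C_1\big(N\sqrt M\,\varepsilon+N\eta/M+\eta^2\big),
$$
with $C_1\ge1$ independent of $M$ and $\sigma_0$. Choose $M=2C_1N$, which is admissible because $N^{3/2}\varepsilon$ is small. Then
$$
\eta(\sigma_0)\le C_2\big(N^{3/2}\varepsilon+\eta(\sigma_0)^2\big)\qquad\text{for all }\sigma_0>0. \tag{19}
$$

If $N^{3/2}\varepsilon<1/(4C_2^2)$, then (19) excludes the value $\eta=1/(2C_2)$. The function $\eta$ is continuous on $(0,\infty)$ and tends to $0$ at infinity. So $\eta<1/(2C_2)$ everywhere, and (19) gives $\eta\le2C_2N^{3/2}\varepsilon$. Letting $\sigma_0\to0$, we obtain
$$
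\sup_{t\ge0}\|E(t)\|\le CN^{3/2}\varepsilon .
$$

**Step 3: the initial layer.** We have $R(t)=E(t)+D(t)(I-P)$. Put $n=\lfloor\kappa t\rfloor$, $t_j=j/\kappa$ for $j\le n$, and $t_{n+1}=t$. Telescoping gives
$$
D(t)=\sum_{j=0}^nT(t-t_{j+1})\,D(t_{j+1}-t_j)\,H(j).
$$
By (2), $\|H(j)(I-P)\|\le Ce^{-j/\Lambda}$. With (10), this gives $\|D(t)(I-P)\|\le C\varepsilon$ and proves (a).

**Step 4: part (b).** Put $\delta=1/\kappa$. By (2), (4) and induction, the $n$-th term of the Picard series for (5) is bounded by $C(C\varepsilon)^n\gamma_{\kappa t}*|f|$ when $t\le\delta$. So for $\varepsilon\le\varepsilon_0$,
$$
\|T(\delta)\|_{L^1\to L^\infty}\le C,\qquad\|D(\delta)\|_{L^1\to L^\infty}\le C\varepsilon .
$$
Since $\|Q\|\le C\kappa\varepsilon$, we also have $\|P-S(\delta)\|_{L^1\to L^\infty}\le C\varepsilon$. For $t\ge\delta$,
$$
R(t)=R(t-\delta)T(\delta)+\big[S(t-\delta)+H(\kappa t-1)(I-P)\big]D(\delta)+S(t-\delta)\big(P-S(\delta)\big).
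$$
Part (b) now follows from (a). ∎

## 6. Proof of Theorem 2

The example amplifies the error twice. A row of about $N$ tests, as in Hopfield's kinetic proofreading, produces a relative error of order $N/\kappa$ in one effective jump rate. A long directed cycle then magnifies this error by $\sqrt N$.

**Construction.** Let $n=\lfloor N/3\rfloor-1$. Use the cells
$$
[i,j]=(i,i+1)\times(j,j+1)\times(0,1)^{d-2},\qquad 0\le i\le n,\quad j=0,1,2 .
$$
Add at most two impermeable cells in column $n+1$ to reach a total of $N$. For a small $\delta>0$, the only nonzero outgoing permeabilities are the following.

| Cell | Exit face | Permeability |
|---|---|---|
| $o=[0,1]$ | right | $\delta\,2^{n-1}/\sqrt n$ |
| test cells $[i,1]$, $1\le i<n$ | right and top | $1$ on each |
| $[n,1]$ and $[0,2]$ | bottom | $1$ |
| $[i,2]$, $1\le i\le n$ | left | $1$ |
| $[i,0]$, $1\le i\le n$ | left | $\delta$ |
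| $[0,0]$ | top | $1$ |

A particle leaving $o$ either passes all $n-1$ test cells or returns to $o$ along the top row. If it passes, it returns along the bottom row. Let $p$ be the probability of passing for a uniformly distributed entrance point, and put $\alpha=2^{n-1}p$. In the fully lumped system $\alpha=1$.

**Step 1: the tests.** Use coordinates $(x,y)\in(0,1)^2$ in a test cell; the other coordinates play no role. Suppose that the probability of passing, after an exit through the right face at height $y$, is $\phi(y)$. The probability of passing from inside the cell is then the harmonic function $w$ with
$$
w_x|_{x=0}=w_y|_{y=0}=0,\qquad(\kappa w_y+w)|_{y=1}=0,\qquad(\kappa w_x+w)|_{x=1}=\phi .
$$
The functions $\cos(sy)$, with $s>0$ and $\kappa s\tan s=1$, form an orthogonal basis of $L^2(0,1)$. By separation of variables, the map $\phi\mapsto w|_{x=0}$ is diagonal in this basis, with eigenvalues $(\cosh s+\kappa s\sinh s)^{-1}$. For the smallest root $s$,
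$$
\kappa s^2=1-\frac1{3\kappa}+O(\kappa^{-2}),\qquad \cosh s+\kappa s\sinh s=2+\frac1{3\kappa}+O(\kappa^{-2}). \tag{20}
$$
Hence $0<p\le(\cosh s+\kappa s\sinh s)^{-(n-1)}$. For large $\kappa$ it follows that
$$
\frac1\alpha\ge\Big(1+\frac1{7\kappa}\Big)^{n-1}\ge1+\frac{n-1}{7\kappa}. \tag{21}
$$

**Step 2: the limit $\delta\to0$, with $n$ and $\kappa$ fixed.** Call $o,[n,0],\dots,[1,0]$ the *slow* cells, and label them $0,1,\dots,n$ in this order. Each has a single exit face, with permeability of the form $\delta a$.

By separation of variables, the first Robin eigenvalue of a slow cell is $\delta a(1+o(1))$. Its normalized eigenfunction tends uniformly to $1$, and all other eigenvalues are at least $\kappa\pi^2$. Thus $r(t/\delta,x,y)\to e^{-at}$ uniformly in $x,y$, for each $t>0$. By Scheffé's lemma, the joint law of $\delta$ times the sojourn and the exit point converges in total variation to $\mathrm{Exp}(a)\otimes\mathrm{Uniform}$, uniformly in the entrance point.

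Between two slow sojourns, each other cell is visited at most once. The expected time spent in those cells is bounded independently of $\delta$.

Therefore, started in $o$ and viewed on the time scale $1/\delta$, the occupied cell converges in law to the cyclic chain
$$
0\to1\to\dots\to n\to0 .
$$
Its rate is $\alpha/\sqrt n$ out of state $0$, and $1$ out of every other state. Call its generator $Q_\alpha$. In the same way, the fully lumped system converges to the chain with generator $Q_1$.

Let $\mathcal E_\delta$ be the supremum in Theorem 2. Let $f=Pf$ be supported on the slow cells with $\|f\|\le1$, and let $\operatorname{Re}\lambda>0$. Take Laplace transforms in the rescaled time. Original times below $1$ contribute $O(\delta)$, so dominated convergence gives
$$
\liminf_{\delta\to0}\mathcal E_\delta\ge\operatorname{Re}\lambda\;\big|(\lambda-Q_\alpha)^{-1}f(0)-(\lambda-Q_1)^{-1}f(0)\big|. \tag{22}
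$$

**Step 3: the cycle.** Choose
$$
\lambda=n^{-2}+i\omega,\qquad\omega=\frac{2\pi}{n+\sqrt n},\qquad f_0=0,\qquad f_j=\Big(\frac{1+\lambda}{|1+\lambda|}\Big)^j\quad(1\le j\le n).
$$
The vector $v=(\lambda-Q_\alpha)^{-1}f$ satisfies $v_1=(1+\lambda\sqrt n/\alpha)v_0$. It also satisfies $(1+\lambda)v_j=v_{j+1}+f_j$ for $1\le j\le n$, where $v_{n+1}=v_0$. Solving these equations gives $v_0=L/\Theta_\alpha$, with
$$
L=\sum_{j=1}^n|1+\lambda|^{-j},\qquad\Theta_\alpha=1+\lambda\sqrt n/\alpha-(1+\lambda)^{-n}.
$$
Since $|1+\lambda|=1+O(n^{-2})$, we have $L\ge n/2$ for large $n$. Moreover,
$$
1+\lambda\sqrt n=e^{i\omega\sqrt n}+O(1/n),\qquad(1+\lambda)^{-n}=e^{-i\omega n}+O(1/n).
$$
The two exponentials are equal by the choice of $\omega$, so $|\Theta_1|=O(1/n)$. By (21),
$$
|\Theta_\alpha-\Theta_1|=|\lambda|\sqrt n\,(1/\alpha-1)\ge c_1\sqrt n/\kappa
$$
for an absolute constant $c_1>0$. The right side of (22) is therefore at least
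$$
\frac{L}{n^2|\Theta_1|}\cdot\frac{|\Theta_\alpha-\Theta_1|}{|\Theta_1|+|\Theta_\alpha-\Theta_1|}\ge c_2\min(1,n^{3/2}/\kappa),
$$
with $c_2>0$ absolute. Fixing a sufficiently small $\delta$ proves Theorem 2. ∎

**Remark.** The rate $1/\kappa$ is also optimal for a fixed system at a fixed time. Take $\Omega_1=(0,1)$ and $A=1$, with killing permeability $1$ at the right end only. For $f=\cos(sx)$ we have $PT(1)f-S(1)f=(e^{-\kappa s^2}-e^{-1})Pf$. By (20) this has exact order $1/\kappa$.

## 7. Nonlinear transmission conditions

In (1), replace $-cu$ by $F(x,u)$, and replace the right side of the transmission condition by $G_{kl}(x,u_k,u_l)$. Assume these functions are Borel. Assume also that they are bounded and Lipschitz on bounded sets of the $u$-variables, uniformly in $x$. A *mild solution* is a bounded solution of (5) with the source measure replaced by $F\,dx+\sum_lG_{kl}\mathcal H^{d-1}|_{\Gamma_{kl}}$.

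**Proposition 6.** Let $f$ be real and bounded. Suppose that the system
$$
|\Omega_k|z_k'=\int_{\Omega_k}F(x,z_k)\,dx+\sum_{l\ge0}\int_{\Gamma_{kl}}G_{kl}(x,z_k,z_l)\,d\mathcal H^{d-1},\qquad z(0)=Pf,
$$
has a solution on $[0,t_0]$. Then for large $\kappa$ there is a unique mild solution $u$ on $[0,t_0]$, and
$$
\sup_{t\le t_0}\|u(t)-z(t)-H(\kappa t)(I-P)f\|=O(1/\kappa).
$$
Here the implied constant depends on all the data.

*Proof.* Truncate the $u$-arguments of $F$ and $G_{kl}$ at the level $\sup_t\|z(t)\|+2\|f\|+1$. Picard iteration gives a unique global solution of the truncated problem. Its source has bounded density with respect to $\beta_k$, so (3) gives
$$
\|(I-P)u(t)-H(\kappa t)(I-P)f\|=O(1/\kappa).
$$
By (2), it follows that $\int_0^{t_0}\|(I-P)u\|\,dt=O(1/\kappa)$. Averaging the equation over each compartment gives
$$
\|Pu(t)-z(t)\|\le\mathrm{const}\int_0^t\big(\|Pu-z\|+\|(I-P)u\|\big)\,ds .
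$$
Gronwall's lemma yields the stated estimate. For large $\kappa$ the estimate shows that the truncation is inactive. Uniqueness follows from the local Lipschitz condition. ∎

## References

1. A. Bobrowski, B. Kaźmierczak, M. Kunze, *An averaging principle for fast diffusions in domains separated by semi-permeable membranes*, Math. Models Methods Appl. Sci. 27 (2017); arXiv:1603.00494.
2. A. Bobrowski, M. Kunze, *Irregular convergence of mild solutions of semilinear equations*, J. Math. Anal. Appl. 472 (2019); arXiv:1807.04815.
3. A. Bobrowski, *From diffusions on graphs to Markov chains via asymptotic state lumping*, Ann. Henri Poincaré 13 (2012), 1501–1510.
4. A. Gregosiewicz, *Asymptotic behaviour of fast diffusions on graphs*, arXiv:1901.02072.
5. M. Freidlin, L. Koralov, *Diffusion in the presence of cells with semi-permeable membranes*, arXiv:1906.10312.
6. J. Banasiak, A. Falkiewicz, P. Namayanja, *Asymptotic state lumping in transport and diffusion problems on networks*, arXiv:1503.00683.
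7. A. Zeifman, V. Korolev, Y. Satin, *Two approaches to the construction of perturbation bounds for continuous-time Markov chains*, arXiv:1911.03355.
8. C. A. O'Cinneide, *Entrywise perturbation theory and error analysis for Markov chains*, Numer. Math. 65 (1993), 109–120.
9. E. B. Davies, *Heat Kernels and Spectral Theory*, Cambridge University Press, 1989.
10. R. Nittka, *Regularity of solutions of linear second order elliptic and parabolic boundary value problems on Lipschitz domains*, J. Differential Equations 251 (2011), 860–880.
11. C. A. O'Cinneide, *Phase-type distributions: open problems and a few properties*, Stochastic Models 15 (1999), 731–757.
12. R. Yao, *A proof of the steepest increase conjecture of a phase-type density*, Stochastic Models 18 (2002), 1–6.
13. Q.-M. He, G. Horváth, I. Horváth, M. Telek, *Moment bounds of PH distributions with infinite or finite support based on the steepest increase property*, Adv. Appl. Probab. 51 (2019).
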